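\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{pxfonts}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Differentiability on the zero set]
{Differentiability on the zero set for elliptic equations in double divergence form: a proof by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Choi, Dong, Kim, and Kim: a solution of an elliptic equation in double divergence form with Dini mean oscillation coefficients is differentiable wherever it vanishes, with a pointwise estimate for the derivative and the remainder. Lower-order terms, inhomogeneous terms, and boundary points of $C^{1,\alpha}$ domains are all included. The proof compares mollifications of the solution at consecutive scales by inserting one explicit test function into the equation. It uses no solvability theory and no weak type-$(1,1)$ estimate, and it yields the continuity of the solution along the way.
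\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega$ be a domain in $\bR^d$, $d\ge 2$. This article concerns the operator in double divergence form
\[
L^*u=\dv^2(\mathbf Au)-\dv(\vec bu)+cu=D_{ij}(a^{ij}u)-D_i(b^iu)+cu,
\]
whose leading coefficients $\mathbf A=(a^{ij})$ satisfy, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{ell}
\mathbf A=\mathbf A^{T},\qquad \lambda\abs{\xi}^2\le \mathbf A\xi\cdot\xi\le\Lambda\abs{\xi}^2,\quad \xi\in\bR^d.
\end{equation}
It is the formal adjoint of $Lv=\tr(\mathbf AD^2v)+\vec b\cdot Dv+cv$, and $L^*u=0$ includes the stationary Fokker--Planck--Kolmogorov equation \cite{BKRS15}.

A solution of $L^*u=0$ may be exactly as rough as $\mathbf A$: in one dimension, $1/a$ solves $(au)''=0$. Solutions are nevertheless continuous if $\mathbf A$ is Dini continuous, by the work of Sj\"ogren \cite{Sj73}, or merely of Dini mean oscillation, by the work of Dong and Kim \cite{DK17} and Dong, Escauriaza, and Kim \cite{DEK18}.

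More is true where the solution vanishes. For H\"older continuous $\mathbf A$, Leit\~ao, Pimentel, and Santos \cite{LPS20} obtained $C^{1-\varepsilon}$ regularity at such points. Choi, Dong, Kim, and Kim \cite{CDKK24} then proved differentiability under the Dini mean oscillation condition, both in the interior and at the boundary, and deduced pointwise bounds for Green's functions.

The proof in \cite{CDKK24} solves a Dirichlet problem with constant coefficients at every scale. The error is controlled by a weak type-$(1,1)$ estimate, which leads to a Campanato iteration in $L^{1/2}$. A second iteration of this kind is needed to return to $L^\infty$, and the continuity of $u$ is taken from \cite{DK17, DEK18}. We are not aware of another proof. The same machinery underlies the Hopf--Oleinik lemma of \cite{DKS25}, and the weak type estimate is also used in the recent direct proof of the elliptic Harnack inequality in \cite{DKL26}.

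Here we replace the solution of the Dirichlet problem by a mollification of $u$, whose kernel is constant on the ellipsoids of the averaged matrix. The difference of two such kernels at consecutive scales is the frozen operator applied to an explicit test function. The equation therefore bounds the difference of the two mollifications, and of their derivatives, directly by the $L^1$ oscillation of $\mathbf A$. What remains is to sum a series. Apart from calculus, we use only the Lebesgue differentiation theorem, the Poincar\'e inequality and, at the boundary, the existence of a regularized distance.

Several ingredients are borrowed. Freezing $\mathbf A$ at its averages is the approach of \cite{DK17}. The absorption argument that bounds $r^{-1}\sup_{B_r}\abs u$, and the use of the regularized distance, come from \cite{CDKK24}. The mollification method for Schauder estimates is due to Trudinger \cite{Tr86}, and our summation over scales, with the modulus \eqref{rho} below, follows Wang \cite{Wa06}. Testing an adjoint equation with kernels of a frozen operator is a classical device (cf.\ \cite{Sj73}), as is the method of images that we use at the boundary. A related use of Gaussian kernels, with coefficients averaged over shrinking balls, appears in \cite[Lemma 3.3]{DKL26}.

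We now list the assumptions. Write $(w)_B$ for the mean of $w$ over $\Omega\cap B$, and set
\[
\omega_w(r):=\sup_{x\in\Omega}\fint_{\Omega\cap B_r(x)}\abs{w-(w)_{B_r(x)}}.
\]
A function $\omega\ge0$ is a Dini function if $\int_0^1\omega(s)\,ds/s<\infty$, and $w\in\mathrm{DMO}(\Omega)$ means that $\omega_w$ is one. We study the equation
\begin{equation}\label{eq}
L^*u=\dv^2\mathbf f+\dv\vec g+h\quad\text{in }\;\Omega,
\end{equation}
where $\mathbf f$ is a symmetric matrix and, for some $p_0>d$,
\begin{equation}\label{cond}
\mathbf A,\ D\mathbf f,\ \vec g\in\mathrm{DMO}(\Omega),\qquad \vec b,\ h\in L^{p_0}(\Omega),\qquad c\in L^{p_0/2}(\Omega).
\end{equation}
By H\"older's inequality, the following are Dini functions:
\begin{align*}
\omega_{\rm coef}(r)&:=\omega_{\mathbf A}(r)+\sup_{x\in\Omega}\frac1{\abs{B_r}}\int_{\Omega\cap B_r(x)}\bigl(r\abs{\vec b}+r^2\abs c\bigr),\\
\omega_{\rm dat}(r)&:=\omega_{D\mathbf f}(r)+\omega_{\vec g}(r)+\sup_{x\in\Omega}\frac1{\abs{B_r}}\int_{\Omega\cap B_r(x)}r\abs h.
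\end{align*}
They do not exceed the functions so named in \cite{CDKK24}. To a Dini function $\omega$ we associate
\begin{equation}\label{rho}
\varrho_\omega(r):=\int_0^1\Bigl(1\wedge\frac rs\Bigr)\frac{\omega(s)}s\,ds,\qquad 0<r\le1,
\end{equation}
where $a\wedge b=\min(a,b)$. Then $\varrho_\omega(r)$ is nondecreasing, $\varrho_\omega(r)/r$ is nonincreasing, and $\varrho_\omega(r)\to0$ as $r\to0$. We write $\varrho_{\rm coef}$ and $\varrho_{\rm dat}$ for the moduli associated with $\omega_{\rm coef}$ and $\omega_{\rm dat}$, and we put $d_x=\dist(x,\partial\Omega)$.

A function $u\in L^\infty_{\rm loc}(\Omega)$ is a weak solution of \eqref{eq} if
\begin{equation}\label{weak}
\int_\Omega u\,Lv=\int_\Omega\tr(\mathbf fD^2v)-\vec g\cdot Dv+hv
\end{equation}
for every $v\in C_c^\infty(\Omega)$.

\begin{theorem}\label{thm1}
Assume \eqref{ell} and \eqref{cond}, and let $u\in L^\infty_{\rm loc}(\Omega)$ be a weak solution of \eqref{eq}. Then $u$ has a continuous representative, which is differentiable at every $x^o\in\Omega$ with $u(x^o)=0$. Moreover, there are positive constants $C=C(d,\lambda,\Lambda)$ and $r_0=r_0(d,\lambda,\Lambda,\omega_{\rm coef})$ such that, for $0<R\le r_0\wedge\frac12d_{x^o}$ and $0<r=\abs{x-x^o}<\frac12R$,
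\begin{equation}\label{main}
\begin{gathered}
\frac{\abs{u(x)-Du(x^o)\cdot(x-x^o)}}{r}\le C\Bigl(\frac rR+\varrho_{\rm coef}(r)\Bigr)H+C\varrho_{\rm dat}(r),\\
\abs{Du(x^o)}\le CH,
\end{gathered}
\end{equation}
where
\[
H=\frac1R\fint_{B_R(x^o)}\abs u+\varrho_{\rm dat}(R).
\]
If $\omega_{\rm coef}(r)=O(r^\alpha)$ with $\alpha\in(0,1)$, then $\varrho_{\rm coef}(r)=O(r^\alpha)$. If $\mathbf f$, $\vec g$, and $h$ vanish, so does $\varrho_{\rm dat}$.
\end{theorem}

For the boundary result, let $\Omega$ be a bounded $C^{1,\alpha}$ domain, $0<\alpha<1$, with exterior unit normal $\nu$. In such a domain, functions in $\mathrm{DMO}(\Omega)$ are uniformly continuous \cite[Appendix]{HK20}, so $D\mathbf f$ and $\vec g$ are bounded. We call $u\in L^\infty(\Omega)$ a weak solution of \eqref{eq} with
\begin{equation}\label{bc}
u=\frac{\mathbf f\nu\cdot\nu}{\mathbf A\nu\cdot\nu}\quad\text{on }\;\partial\Omega
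\end{equation}
if \eqref{weak} holds for every $v\in C^1(\overline\Omega)\cap W^{2,1}(\Omega)$ vanishing on $\partial\Omega$.

\begin{theorem}\label{thm2}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain, assume \eqref{ell} and \eqref{cond}, and let $u\in L^\infty(\Omega)$ be a weak solution of \eqref{eq}, \eqref{bc}. Let $x^o\in\partial\Omega$ and $\mathbf f(x^o)=0$. Then $u$ has a representative that is continuous in $\overline\Omega$ near $x^o$. If $u(x^o)=0$, then $u$ is differentiable at $x^o$, and \eqref{main} holds for $0<R\le r_0$ and $x\in\overline\Omega$ with $0<r=\abs{x-x^o}<\frac12R$, with $\varrho_{\rm coef}(r)+r^\alpha$ in place of $\varrho_{\rm coef}(r)$ and with
\[
H=\frac1R\fint_{\Omega\cap B_R(x^o)}\abs u+\varrho_{\rm dat}(R)+\norm{D\mathbf f}_{L^\infty(\Omega\cap B_R(x^o))}.
\]
Here $C$ depends only on $d$, $\lambda$, $\Lambda$, and the $C^{1,\alpha}$ character of $\Omega$, and $r_0>0$ depends in addition on $\omega_{\rm coef}$.
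\end{theorem}

\begin{remark}
Taking $R=r_0\wedge\frac12d_{x^o}$ and $R=r_0$, respectively, gives the two main theorems of \cite{CDKK24}. Three points that are implicit in the proofs there have been made explicit in our statements.

(i) The term $r/R$ is part of the modulus $\varrho_{\rm coef}$ of \cite{CDKK24}, where it appears as a multiple of $(r/R)^\beta$, $\beta<1$, once the rescaling is undone. The harmonic function $x_1^2-x_2^2$ shows that this dependence on $R$ is necessary.

(ii) The boundary problem is stated in \cite{CDKK24} with test functions in $C^2(\overline\Omega)$, but the proof uses the weak formulation in flattened coordinates. The latter is equivalent to ours. For $C^2$ domains all three formulations agree, while for general $C^{1,\alpha}$ domains the first is too weak; see Section~\ref{app1}.

(iii) In \cite[Section 4.2]{CDKK24}, the norm $\norm{D\mathbf f}_{L^\infty}$ is absorbed into the constants that define $\varrho_{\rm dat}$. Section~\ref{app2} shows that it cannot be omitted from Theorem~\ref{thm2}.
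\end{remark}

The article is arranged as follows. Section~\ref{sec2} proves Theorem~\ref{thm1} for the equation $\dv^2(\mathbf Au)=0$ and contains the only iteration that we need. Section~\ref{sec3} adds the remaining terms, and Section~\ref{sec4} proves Theorem~\ref{thm2}. The Appendix justifies points (ii) and (iii) above and is not used in the proofs.

\section{Proof of Theorem~\ref{thm1}: A simple case}\label{sec2}

We first fix notation for all three proofs. Take $x^o=0$, write $B_r=B_r(0)$, and let $0<R\le\frac12$ and $0<\kappa\le\frac14$. A ball $B=B_t(z)$ is \emph{admissible} if $z\in\overline\Omega$ and $B\subset B_R$. We write $\kappa B=B_{\kappa t}(z)$ and $\norm u_B=\norm u_{L^\infty(\Omega\cap B)}$. A \emph{child} of $B$ is a ball $B'=B_{\kappa t}(z')$ with $z'\in\overline\Omega\cap\kappa B$. It is admissible and contained in $B$.

For a Dini function $\omega$, put $\omega^*(t)=\int_t^{2t}\omega(s)\,ds/s$. The intervals $[\kappa^kt,2\kappa^kt]$ are disjoint, so
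\begin{equation}\label{sum}
\sum_{k=0}^\infty\Bigl(1\wedge\frac r{\kappa^kt}\Bigr)\omega^*(\kappa^kt)\le2\varrho_\omega(r),\qquad 0<t\le\tfrac12,\quad 0<r\le1.
\end{equation}
For every admissible $B=B_t(z)$ we have
\begin{equation}\label{osc}
\begin{aligned}
t^{-d}\int_{\Omega\cap B}\bigl(\abs{\mathbf A-(\mathbf A)_B}+t\abs{\vec b}+t^2\abs c\bigr)&\le C\omega^*_{\rm coef}(t),\\
t^{-d}\int_{\Omega\cap B}\bigl(\abs{D\mathbf f-(D\mathbf f)_B}+\abs{\vec g-(\vec g)_B}+t\abs h\bigr)&\le C\omega^*_{\rm dat}(t).
\end{aligned}
\end{equation}
To see this, use $\int_{\Omega\cap B}\abs{w-(w)_B}\le2\int_{\Omega\cap B}\abs{w-q}$ for constant $q$, enlarge $B$ to $B_s(z)$, and integrate over $s\in[t,2t]$ with respect to $ds/s$.

In this section and the next, $\overline{B_R}\subset\Omega$ and $\kappa=\frac14$. In this section we also assume that $\vec b$, $c$, $\mathbf f$, $\vec g$, and $h$ vanish.

\subsection*{The kernels}
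Choose $0\le\eta\in C^\infty(\bR)$ with $\eta(s)=0$ for $s\ge\kappa^2/\Lambda$ and $\int_{\bR^d}\eta(\abs x^2)\,dx=1$, and let $\zeta(s)=\frac12\int_s^\infty\eta$. For a constant matrix $\mathbf M$ satisfying \eqref{ell}, define
\[
K_{\mathbf M,t}(x)=\frac{t^{-d}}{\sqrt{\det\mathbf M}}\,\eta\Bigl(\frac{\mathbf M^{-1}x\cdot x}{t^2}\Bigr),\qquad
\Psi_{\mathbf M,t}(x)=\frac{t^{2-d}}{\sqrt{\det\mathbf M}}\,\zeta\Bigl(\frac{\mathbf M^{-1}x\cdot x}{t^2}\Bigr).
\]
Both functions are supported in $\overline{B_{\kappa t}}$, and $K_{\mathbf M,t}$ is even with integral one. Since $\mathbf MD\Psi_{\mathbf M,t}=-xK_{\mathbf M,t}$, we have
\[
\tr(\mathbf MD^2\Psi_{\mathbf M,t})=-\dv(xK_{\mathbf M,t})=t\,\partial_tK_{\mathbf M,t}.
\]
Integration in $t$ gives the following form of the mean value property:
\begin{equation}\label{key}
K_{\mathbf M,t}-K_{\mathbf M,\kappa t}=\tr(\mathbf MD^2\psi_{\mathbf M,t}),\qquad\text{where }\;\psi_{\mathbf M,t}=\int_{\kappa t}^t\Psi_{\mathbf M,s}\,\frac{ds}s.
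\end{equation}
The function $\psi_{\mathbf M,t}$ is also supported in $\overline{B_{\kappa t}}$. By scaling and the smooth dependence on $\mathbf M$, for $0\le j\le4$,
\begin{equation}\label{ker}
\begin{gathered}
\abs{D^jK_{\mathbf M,t}}\le Ct^{-d-j},\qquad \abs{D^j\psi_{\mathbf M,t}}\le Ct^{2-d-j},\\
\abs{D^j(K_{\mathbf M,t}-K_{\mathbf M',t})}\le Ct^{-d-j}\abs{\mathbf M-\mathbf M'}.
\end{gathered}
\end{equation}

\subsection*{Comparison of consecutive scales}
For an admissible ball $B=B_t(z)$, set
\begin{equation}\label{uB}
u_B=K_{(\mathbf A)_B,t}*u\quad\text{in }\;\kappa B.
\end{equation}

\begin{lemma}\label{step}
If $B'$ is a child of $B=B_t(z)$ and $j=0,1,2$, then
\[
t^j\abs{D^j(u_B-u_{B'})}\le C\omega^*_{\rm coef}(t)\norm u_B\quad\text{in }\;\kappa B\cap\kappa B'.
\]
\end{lemma}

\begin{proof}
Let $\mathbf M=(\mathbf A)_B$ and $\mathbf M'=(\mathbf A)_{B'}$. By \eqref{key},
\[
u_B-u_{B'}=(K_{\mathbf M,\kappa t}-K_{\mathbf M',\kappa t})*u+\tr(\mathbf MD^2\psi_{\mathbf M,t})*u.
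\]
By \eqref{osc}, $\abs{\mathbf M-\mathbf M'}\le C\omega^*_{\rm coef}(t)$, so \eqref{ker} gives the required bound for the first term. For $\abs\beta=j$, the derivative $D^\beta$ of the second term at $x\in\kappa B$ equals $\int u\tr(\mathbf MD^2v)$, where
\begin{equation}\label{test}
v(y)=(D^\beta\psi_{\mathbf M,t})(x-y)\in C_c^\infty(B),\qquad \abs{D^kv}\le Ct^{2-d-j-k}\quad(k=0,1,2).
\end{equation}
By the equation and \eqref{osc},
\[
\Bigl|\int u\tr(\mathbf MD^2v)\Bigr|=\Bigl|\int_Bu\tr\bigl((\mathbf M-\mathbf A)D^2v\bigr)\Bigr|\le Ct^{-j}\omega^*_{\rm coef}(t)\norm u_B.\qedhere
\]
\end{proof}

\subsection*{Summation over the scales}
The equation plays no further role. We state the next lemma for $0\in\overline\Omega$, and with two quantities $N$ and $\theta$ that are zero at present, so that it also serves in Sections~\ref{sec3} and~\ref{sec4}.

\begin{lemma}\label{iter}
Let $u\in L^\infty(\Omega\cap B_R)$, let $N\ge0$, and let $\omega$ and $\theta$ be Dini functions. Suppose that to each admissible ball $B=B_t(z)$ there corresponds $u_B\in C^2(\kappa B)$ such that the following hold for $j=0,1,2$.
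\begin{enumerate}
\item[(a)] The value $u_{B_t(z)}(z)$ is continuous in $z$, and it tends to $u(z)$ as $t\to0$ for a.e.\ $z\in\Omega\cap B_R$.
\item[(b)] $t^j\abs{D^ju_B}\le C_0\bigl(t^{-d}\int_{\Omega\cap B}\abs u+NR\bigr)$ in $\kappa B$.
\item[(c)] For every child $B'$ of $B$,
\[
t^j\abs{D^j(u_B-u_{B'})}\le C_0\bigl(\omega^*(t)\norm u_B+(\abs z+t)\theta^*(t)\bigr)\quad\text{in }\;\kappa B\cap\kappa B'.
\]
\end{enumerate}
Then $u$ has a continuous representative on $\overline\Omega\cap B_R$. There are $\delta\in(0,1)$ and $C>0$, depending only on $d$, $\kappa$, and $C_0$, with the following property. If $\varrho_\omega(R)\le\delta$ and $u(0)=0$, then for some $\vec p\in\bR^d$ and all $x\in\overline\Omega$ with $0<r=\abs x<R/2$,
\begin{equation}\label{concl}
\abs{\vec p}\le CH,\qquad \frac{\abs{u(x)-\vec p\cdot x}}r\le C\Bigl(\frac rR+\varrho_\omega(r)\Bigr)H+C\varrho_\theta(r),
\end{equation}
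where $H=R^{-d-1}\int_{\Omega\cap B_R}\abs u+N+\varrho_\theta(R)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Continuity.} Let $B=B_t(z)$ be admissible and $x\in\overline\Omega\cap\kappa B$. In the sequence $B$, $B_{\kappa t}(x)$, $B_{\kappa^2t}(x),\ldots$, each ball is a child of the preceding one, and $\abs x+\kappa t\le\abs z+t$. By (c) with $j=0$ and \eqref{sum}, the functions $x\mapsto u_{B_{\kappa^kt}(x)}(x)$ converge uniformly on $\overline\Omega\cap\kappa B$. By (a), the limit is a continuous representative of $u$, which we use from now on. Summing (c) along the sequence gives
\begin{equation}\label{tail}
\abs{u-u_B}\le C\bigl(\varrho_\omega(t)\norm u_B+(\abs z+t)\varrho_\theta(t)\bigr)\quad\text{in }\;\overline\Omega\cap\kappa B.
\end{equation}

\emph{Step 2: The supremum bound.} Let $m=\sup_{x\in\Omega\cap B_R}(R-\abs x)^d\abs{u(x)}$, which is finite. Given $x\in\Omega\cap B_R$, take $B=B_t(x)$ with $t=(R-\abs x)/2$, so that $t^d\norm u_B\le m$. By (b) and \eqref{tail},
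\[
t^d\abs{u(x)}\le CR^{d+1}H+C\delta m.
\]
Taking the supremum over $x$, we get $m\le CR^{d+1}H$ if $\delta$ is small. Hence $\norm u_{B_{R/2}}\le CRH$.

\emph{Step 3: Linear decay.} Put
\[
r_k=\frac{\kappa^kR}2,\qquad u_k=u_{B_{r_k}},\qquad S_k=\frac{\norm u_{B_{r_k}}}{r_k},\qquad \varepsilon_k=\omega^*(r_k)S_k+\theta^*(r_k).
\]
By (c), $\abs{D^j(u_{k+1}-u_k)}\le Cr_k^{1-j}\varepsilon_k$ in $B_{r_{k+2}}$. Together with (b) for $u_0$, this gives
\begin{equation}\label{der}
\abs{D^ju_n}\le CR^{1-j}H+C\sum_{k<n}r_k^{1-j}\varepsilon_k\quad\text{in }\;B_{r_{n+1}},\qquad j=1,2.
\end{equation}
Since $u(0)=0$, applying \eqref{tail} at $x$ and at $0$ yields
\begin{equation}\label{zero}
\abs{u(x)-(u_n(x)-u_n(0))}\le Cr_n\bigl(\varrho_\omega(r_n)S_n+\varrho_\theta(r_n)\bigr),\qquad x\in\overline\Omega\cap B_{r_{n+1}}.
\end{equation}
We bound $u_n(x)-u_n(0)$ by \eqref{der} with $j=1$ and use \eqref{sum} with $r=R$. Recalling Step~2, we obtain
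\[
S_0\le C_1H,\qquad S_{n+1}\le C_1H+C_1\delta\max_{k\le n}S_k,
\]
with $C_1$ independent of $n$ and $\delta$. If $C_1\delta\le\frac12$, induction gives $S_n\le2C_1H$ for all $n$.

\emph{Step 4: Differentiability.} By Step 3 and \eqref{sum},
\begin{equation}\label{eps}
\sum_{k=0}^\infty\Bigl(1\wedge\frac r{r_k}\Bigr)\varepsilon_k\le C\bigl(\varrho_\omega(r)H+\varrho_\theta(r)\bigr),\qquad 0<r\le R.
\end{equation}
In particular $\sum_k\varepsilon_k\le CH$. Thus $Du_n(0)$ converges to some $\vec p$, with $\abs{\vec p}\le CH$ and $\abs{\vec p-Du_n(0)}\le C\sum_{k\ge n}\varepsilon_k$. Let $x\in\overline\Omega$ and $r_{n+2}\le r=\abs x<r_{n+1}$. By \eqref{zero}, Taylor's formula for $u_n$, and \eqref{der} with $j=2$,
\[
\frac{\abs{u(x)-\vec p\cdot x}}r\le C\Bigl(\varrho_\omega(r_n)H+\varrho_\theta(r_n)+\frac rRH+\sum_{k<n}\frac r{r_k}\varepsilon_k+\sum_{k\ge n}\varepsilon_k\Bigr).
\]
Since $r_n\le\kappa^{-2}r$, \eqref{concl} follows from \eqref{eps}. For $r_1\le r<R/2$, it follows from the bounds on $S_0$ and $\vec p$, because then $r/R\ge\kappa/2$.
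\end{proof}

\subsection*{Conclusion}
The functions \eqref{uB} satisfy (b) with $N=0$ by \eqref{ker}. They satisfy (a) because $(\mathbf A)_{B_t(z)}$ is continuous in $z$ and $\abs{u_B(z)-u(z)}\le C\fint_B\abs{u-u(z)}$. Lemma~\ref{step} is (c) with $\omega=\omega_{\rm coef}$ and $\theta=0$. Choose $r_0\le\frac12$ with $\varrho_{\rm coef}(r_0)\le\delta$. Then Lemma~\ref{iter} gives the continuity of $u$ and \eqref{main}, with $Du(0)=\vec p$. The last two assertions of the theorem are immediate from \eqref{rho}.\qed

\section{Proof of Theorem~\ref{thm1}: General case}\label{sec3}

We keep the definition \eqref{uB}. Only the last display in the proof of Lemma~\ref{step} has to be changed. Let $\mathbf f_B$ be the affine matrix function with $(\mathbf f_B)_B=(\mathbf f)_B$ and $D\mathbf f_B=(D\mathbf f)_B$. By the Poincar\'e inequality and \eqref{osc},
\begin{equation}\label{poin}
t^{-d}\int_{\Omega\cap B}\abs{\mathbf f-\mathbf f_B}\le Ct\,\omega^*_{\rm dat}(t).
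\end{equation}
For $v$ as in \eqref{test}, we have $\int\tr(\mathbf f_BD^2v)=0$ and $\int(\vec g)_B\cdot Dv=0$. Hence \eqref{weak} says that $\int u\tr(\mathbf MD^2v)=I_B(v)$, where $\mathbf M=(\mathbf A)_B$ and
\begin{equation}\label{IB}
I_B(v):=\int_{\Omega\cap B}\tr\bigl[\bigl((\mathbf M-\mathbf A)u+\mathbf f-\mathbf f_B\bigr)D^2v\bigr]-\bigl(\vec bu+\vec g-(\vec g)_B\bigr)\cdot Dv+(h-cu)v.
\end{equation}
By \eqref{osc}, \eqref{test}, and \eqref{poin},
\begin{equation}\label{IBest}
t^j\abs{I_B(v)}\le C\bigl(\omega^*_{\rm coef}(t)\norm u_B+t\,\omega^*_{\rm dat}(t)\bigr).
\end{equation}
Therefore (c) holds with $\omega=\omega_{\rm coef}$ and $\theta=\omega_{\rm dat}$. Properties (a) and (b) are unchanged, and Lemma~\ref{iter} completes the proof.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

We again verify the hypotheses of Lemma~\ref{iter}. The boundary will not be flattened. Instead, we subtract from each kernel its mirror image.

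Choose coordinates and $r_0\le\frac12$ so that, in $B_{2r_0}$, the domain is $\{y_d>\gamma(y')\}$ with $\abs{D\gamma}\le\frac18$, and let $R\le r_0$. For every admissible $B=B_t(z)$, the set $\Omega\cap B$ is star-shaped with respect to the ball $B_{t/8}(z+\frac t2\vec e_d)$. Hence the Poincar\'e inequality holds in $\Omega\cap B$ with constant $C(d)t$, and \eqref{poin} remains true.

We use Lieberman's regularized distance \cite{Lie85}. This is a function $\rho\in C^{1,\alpha}(\bR^d)\cap C^2(\Omega)$ such that
\[
C^{-1}d_y\le\rho(y)\le Cd_y,\qquad \abs{D^2\rho(y)}\le Cd_y^{\alpha-1}\qquad(y\in\Omega),
\]
where $C$ and $\norm{D\rho}_{C^\alpha}$ depend only on $d$ and the $C^{1,\alpha}$ character of $\Omega$. On $\partial\Omega$ we have $\abs{D\rho}\ge C^{-1}$ and $\nu=-D\rho/\abs{D\rho}$. After decreasing $r_0$, we may assume that $\abs{D\rho}$ is bounded below on $\overline\Omega\cap B_{r_0}$.

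\subsection{Reflected kernels}
For an admissible $B=B_t(z)$ and $y\in\overline\Omega\cap B_R$, put
\[
\mathbf M=(\mathbf A)_B,\qquad \vec n=D\rho(z),\qquad \vec e=\frac{\mathbf M\vec n}{\mathbf M\vec n\cdot\vec n},\qquad y^B=y-2\rho(y)\vec e.
\]
The map $y\mapsto y^B$ fixes the points of $\partial\Omega$. Since $\vec n\cdot\vec e=1$, Taylor's formula gives
\[
\vec n\cdot(y^B-z)=-\rho(y)-\rho(z)+O(r_0^\alpha\abs{y-z}).
\]
Also $\abs{y-z}\le\abs{y^B-z}+C\rho(y)$. Thus, if $r_0$ is small, there is $C_2\ge1$ such that
\begin{equation}\label{refl}
\abs{y-z}+\rho(y)+\rho(z)\le C_2\abs{y^B-z}.
\end{equation}
We fix $\kappa=1/(4C_2)$ and use the kernels of Section~\ref{sec2} for this $\kappa$.

For smooth $\phi$ supported in $\overline{B_{\kappa t}}$, define
\[
\phi^B(x,y)=\phi(x-y)-\phi(x-y^B),\qquad x\in\kappa B,\quad y\in\overline\Omega\cap B_R.
\]
By \eqref{refl},
\begin{equation}\label{supp}
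\phi(x-y^B)\ne0\quad\Longrightarrow\quad\abs{y-z}+\rho(y)+\rho(z)<t/2.
\end{equation}
So $\phi^B(x,\cdot)$ vanishes outside $B_{t/2}(z)$, and we extend it by zero to $\overline\Omega$. It also vanishes on $\partial\Omega$. Now define
\[
T_Bw(x)=\int_\Omega K^B_{\mathbf M,t}(x,y)\,w(y)\,dy,\qquad
\ell_B=\frac{\mathbf f_B\vec n\cdot\vec n}{\mathbf M\vec n\cdot\vec n},\qquad
u_B=\ell_B+T_B(u-\ell_B).
\]
The affine function $\ell_B$ accounts for the boundary values.

Let $N=\norm{D\mathbf f}_{L^\infty(\Omega\cap B_R)}$ and $\tau=\abs z+t\le R$. Since $\mathbf f(0)=0$, we have $\abs{\mathbf f}\le CN\tau$ in $\Omega\cap B$, and therefore
\begin{equation}\label{fB}
\abs{\mathbf f_B}+\abs{\ell_B}+t\abs{D\ell_B}\le CN\tau\quad\text{in }\;B.
\end{equation}
By \eqref{ker},
\begin{equation}\label{TB}
t^j\abs{D^jT_Bw}\le Ct^{-d}\int_{\Omega\cap B}\abs w\quad\text{in }\;\kappa B,\qquad j=0,1,2.
\end{equation}
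These two bounds give (b). The value $u_B(z)$ is continuous in $z$ because $\mathbf M$, $\vec n$, and $\mathbf f_B$ are. If $z\in\Omega$ and $t$ is small, the reflected term vanishes by \eqref{supp}. As $K_{\mathbf M,t}*\ell_B=\ell_B$, the function $u_B$ then coincides with \eqref{uB}. This proves (a).

\subsection{Comparison of consecutive scales}

\begin{lemma}\label{bstep}
The functions $u_B$ satisfy \textup{(c)} with $\omega(s)=\omega_{\rm coef}(s)+s^\alpha$ and $\theta=\omega_{\rm dat}+N\omega$.
\end{lemma}

\begin{proof}
Let $E=\omega^*(t)\norm u_B+\tau\theta^*(t)$. By \eqref{fB} and $t^\alpha\le C\omega^*(t)$,
\begin{equation}\label{E}
\bigl(\omega^*(t)+t^\alpha\bigr)\bigl(\norm u_B+\norm{\ell_B}_B+N\tau\bigr)+t\,\omega^*_{\rm dat}(t)\le CE.
\end{equation}
Let $B'$ be a child of $B$, and mark its quantities with primes. We have
\[
u_B-u_{B'}=(I-T_{B'})(\ell_B-\ell_{B'})+(T_B-T_{B'})(u-\ell_B).
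\]
By \eqref{key}, the kernel of $T_B-T_{B'}$ is
\begin{equation}\label{split}
\bigl(K^B_{\mathbf M,\kappa t}-K^{B'}_{\mathbf M',\kappa t}\bigr)+\bigl(\tr(\mathbf MD^2\psi_{\mathbf M,t})\bigr)^B.
\end{equation}

\emph{Step 1: Changing the parameters.} By \eqref{osc} and the H\"older continuity of $D\rho$,
\[
\abs{\mathbf M-\mathbf M'}+\abs{\vec n-\vec n'}+\abs{\vec e-\vec e'}\le C\omega^*(t).
\]
The set $\Omega\cap B'$ contains a ball of radius $\kappa t/8$, and $\mathbf f_B-\mathbf f_{B'}$ is affine. So the Poincar\'e inequality in $\Omega\cap B$ and $\Omega\cap B'$, with \eqref{osc}, gives
\[
\sup_B\,\abs{\mathbf f_B-\mathbf f_{B'}}\le Ct^{-d}\int_{\Omega\cap B'}\abs{\mathbf f_B-\mathbf f_{B'}}\le Ct\,\omega^*_{\rm dat}(t).
\]
Hence the affine function $\ell_B-\ell_{B'}$ is bounded by $CE$ in $B$. By \eqref{TB}, the term $(I-T_{B'})(\ell_B-\ell_{B'})$ obeys the bound in (c).

In the first bracket of \eqref{split}, wherever one of the two reflected terms is nonzero we have $\rho(y)<t$ by \eqref{supp}, and thus $\abs{y^B-y^{B'}}\le Ct\,\omega^*(t)$. By \eqref{ker}, the $x$-derivatives of order $j$ of this bracket are at most $Ct^{-d-j}\omega^*(t)$. By \eqref{E}, its contribution also obeys the bound in (c).

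\emph{Step 2: Using the equation.} Fix $x\in\kappa B$ and $\abs\beta=j$, and let $\phi=D^\beta\psi_{\mathbf M,t}$. It remains to show that
\begin{equation}\label{goal}
\Bigl|\int_\Omega(u-\ell_B)(y)\,\bigl(\tr(\mathbf MD^2\phi)\bigr)^B(x,y)\,dy\Bigr|\le Ct^{-j}E.
\end{equation}
Take $v=\phi^B(x,\cdot)$, and let $\mathbf P\xi=\xi-2(\vec n\cdot\xi)\vec e$. In $\Omega\cap B$, the Jacobian matrix of $y\mapsto y^B$ is $\mathbf P+O(t^\alpha)$, and the second derivatives of this map are $O(d_y^{\alpha-1})$. Therefore $\abs v+t\abs{Dv}\le Ct^{2-d-j}$ and
\[
D^2v(y)=D^2\phi(x-y)-\mathbf P^TD^2\phi(x-y^B)\,\mathbf P+\mathbf Z(y),\qquad \abs{\mathbf Z}\le Ct^{-d-j}\bigl(t^\alpha+t\,d_y^{\alpha-1}\bigr).
\]
Integrating along vertical lines, we find
\begin{equation}\label{Z}
\int_{\Omega\cap B}\abs{\mathbf Z}\le Ct^{\alpha-j}.
\end{equation}
In particular, $v$ may be used in \eqref{weak}. Since $\mathbf M\vec n=(\mathbf M\vec n\cdot\vec n)\vec e$, we have $\mathbf P\mathbf M\mathbf P^T=\mathbf M$, and so
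\[
\tr(\mathbf MD^2v)=\bigl(\tr(\mathbf MD^2\phi)\bigr)^B(x,\cdot)+\tr(\mathbf M\mathbf Z).
\]
By \eqref{Z} and \eqref{E}, we may thus replace the integral in \eqref{goal} by $\int_\Omega(u-\ell_B)\tr(\mathbf MD^2v)$. By \eqref{weak} and $\int_\Omega Dv=0$, this integral equals
\[
I_B(v)+\int_\Omega\tr(\mathbf FD^2v),\qquad \mathbf F:=\mathbf f_B-\ell_B\mathbf M,
\]
with $I_B$ as in \eqref{IB}.

The term $I_B(v)$ is estimated as in \eqref{IBest}, except for the part containing $\mathbf Z$. That part is at most $C(\norm u_B+N\tau)t^{\alpha-j}$ by \eqref{fB} and \eqref{Z}. So $\abs{I_B(v)}\le Ct^{-j}E$.

Finally, $\mathbf F$ is affine and $v=0$ on $\partial\Omega$, so integration by parts gives
\[
\int_\Omega\tr(\mathbf FD^2v)=\int_{\partial\Omega\cap B}(\mathbf F\nu\cdot\nu)\,(Dv\cdot\nu)\,dS.
\]
By the choice of $\ell_B$, $\mathbf F\vec n\cdot\vec n=0$. Since $\nu=-\vec n/\abs{\vec n}+O(t^\alpha)$ on $\partial\Omega\cap B$, we get $\abs{\mathbf F\nu\cdot\nu}\le CN\tau t^\alpha$ there. The last integral is thus at most $CN\tau t^{\alpha-j}\le Ct^{-j}E$, which proves \eqref{goal}.
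\end{proof}

For these $\omega$ and $\theta$ we have $\varrho_\omega(r)\le\varrho_{\rm coef}(r)+Cr^\alpha$ and $\varrho_\theta=\varrho_{\rm dat}+N\varrho_\omega$. Decrease $r_0$ once more so that $\varrho_\omega(r_0)\le\delta$. Theorem~\ref{thm2} now follows from Lemma~\ref{iter}.\qed

\section{Appendix}

\subsection{Test functions in $C^{1,\alpha}$ domains}\label{app1}
Near a boundary point, the flattening map $\Phi(y)=(y',\rho(y))$ and its inverse are $C^1$ with integrable second derivatives, so they preserve the class $C^1\cap W^{2,1}$. On a half-space, a compactly supported function of this class with zero boundary values can be reflected oddly and mollified. It is therefore a limit, in $C^1$ and in $W^{2,1}$, of smooth functions with zero boundary values. For bounded $u$, the identity \eqref{weak} passes to such limits. By a partition of unity, our definition is equivalent to testing with smooth functions in flattened coordinates, as in \cite[Section 4.2]{CDKK24}. If $\partial\Omega$ is $C^2$, the same argument with a $C^2$ flattening shows that it is equivalent to testing with functions in $C^2(\overline\Omega)$.

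Now suppose that $\partial\Omega$ is $C^{1,\alpha}$ but nowhere $C^2$. By the implicit function theorem, every $v\in C^2(\overline\Omega)$ that vanishes on $\partial\Omega$ has $Dv=0$ there, and so belongs to $W^{2,1}_0(\Omega)$. Then $\int_\Omega u\Delta v=0$ for every bounded harmonic $u$, whatever its boundary values. The harmonic function with boundary values $\abs{x-x^o}^{1/2}$ shows that Theorem~\ref{thm2} would fail if only these test functions were allowed.

\subsection{The dependence on $D\mathbf f$}\label{app2}
Let $d\ge3$, $L=\Delta$, $\vec g=0$, and $h=0$. With $Wx=(-x_2,x_1,0,\ldots,0)$, set
\[
\mathbf f_\varepsilon(x)=\tfrac12\varepsilon^{-1-\alpha}(Wx\otimes\vec e_d+\vec e_d\otimes Wx).
\]
This function is linear, so $\omega_{\rm dat}=0$. Moreover, $\mathbf f_\varepsilon\nu\cdot\nu=\varepsilon^{-1-\alpha}(Wx\cdot\nu)\nu_d$ vanishes on the sphere $\partial B_1(\vec e_d)$.

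Fix $\chi\in C_c^\infty(\bR^{d-1}\setminus\{0\})$ with $x_1D_2\chi-x_2D_1\chi\not\equiv0$. Obtain $\Omega_\varepsilon$ from $B_1(\vec e_d)$ by adding $\varepsilon^{1+\alpha}\chi(x'/\varepsilon)$ to the function whose graph is the boundary near $0$. For small $\varepsilon$, these domains are smooth and uniformly $C^{1,\alpha}$. On $\partial\Omega_\varepsilon$, the function $\mathbf f_\varepsilon\nu\cdot\nu$ is supported in $B_{C\varepsilon}$, vanishes at $0$, and has maximum modulus comparable to $1$.

Its harmonic extension $u_\varepsilon$ solves \eqref{eq}, \eqref{bc} and is bounded uniformly in $\varepsilon$. If the term $\norm{D\mathbf f}_{L^\infty}$ could be removed from $H$, Theorem~\ref{thm2} would give $\abs{u_\varepsilon(x)}\le C\abs x$ near $0$, uniformly in $\varepsilon$. This is false as $\varepsilon\to0$.

\begin{thebibliography}{99}

\bibitem{BKRS15}
V. I. Bogachev, N. V. Krylov, M. R\"ockner, and S. V. Shaposhnikov,
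\emph{Fokker--Planck--Kolmogorov equations}.
Math. Surveys Monogr. 207, Amer. Math. Soc., Providence, RI, 2015.

\bibitem{CDKK24}
J. Choi, H. Dong, D. Kim, and S. Kim,
\emph{Regularity of elliptic equations in double divergence form and applications to Green's function estimates}.
arXiv:2401.06621.

\bibitem{DEK18}
H. Dong, L. Escauriaza, and S. Kim,
\emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: part II}.
Math. Ann. \textbf{370} (2018), 447--489.

\bibitem{DK17}
H. Dong and S. Kim,
\emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}.
Comm. Partial Differential Equations \textbf{42} (2017), 417--435.

\bibitem{DKL26}
H. Dong, S. Kim, and S. Lee,
\emph{Direct proofs of Harnack inequalities for elliptic and parabolic equations in double divergence form}.
arXiv:2612.16117.

\bibitem{DKS25}
H. Dong, S. Kim, and B. Sirakov,
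\emph{Hopf-Oleinik lemma for elliptic equations in double divergence form}.
arXiv:2503.23272.

\bibitem{HK20}
S. Hwang and S. Kim,
\emph{Green's function for second order elliptic equations in non-divergence form}.
Potential Anal. \textbf{52} (2020), 27--39.

\bibitem{LPS20}
R. Leit\~ao, E. A. Pimentel, and M. S. Santos,
\emph{Geometric regularity for elliptic equations in double-divergence form}.
Anal. PDE \textbf{13} (2020), 1129--1144.

\bibitem{Lie85}
G. M. Lieberman,
\emph{Regularized distance and its applications}.
Pacific J. Math. \textbf{117} (1985), 329--352.

\bibitem{Sj73}
P. Sj\"ogren,
\emph{On the adjoint of an elliptic linear differential operator and its potential theory}.
Ark. Mat. \textbf{11} (1973), 153--165.

\bibitem{Tr86}
N. S. Trudinger,
\emph{A new approach to the Schauder estimates for linear elliptic equations}.
Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 52--59.

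\bibitem{Wa06}
X.-J. Wang,
\emph{Schauder estimates for elliptic and parabolic equations}.
Chinese Ann. Math. Ser. B \textbf{27} (2006), 637--642.

\end{thebibliography}
\end{document}
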